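\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\yy}{\mathfrak{y}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\es}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\p}{\partial}
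\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mt}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the large deviations principle for stationary measures of the stochastic nonlinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Martirosyan's theorem on the stationary measures of the equation
$$
\p_t^2u+\gamma\p_tu-\Delta u+f(u)=h(x)+\sqrt{\es}\,\vartheta(t,x)
$$
in a bounded three-dimensional domain, with a noise that is white in time and smooth in space. If the unperturbed equation has finitely many equilibria, these measures obey a large deviations principle as $\es\to0$, and every zero of the rate function is a Lyapunov stable equilibrium. The proof rests on the fact that, for a stationary trajectory, an event and its time shift are equally likely. Applied to the event that one group of small balls is visited before another, this fact determines every subsequential rate function. No embedded Markov chain, exit time estimate, mixing property or theory of attractors is used.
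\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
Let $D\subset\rr^3$ be a bounded domain with smooth boundary, let $\gamma>0$, and let $h\in H^1_0(D)$. We consider the damped wave equation
\be\label{spde}
\p_t^2u+\gamma\p_tu-\Delta u+f(u)=h(x)+\sqrt{\es}\,\vartheta(t,x),\qquad u|_{\p D}=0,
\ee
which defines a Markov process $\uu=[u,\dot u]$ in $\h=H^1_0(D)\times L^2(D)$. The noise is
\be\label{noise}
\vartheta=\p_t\zeta,\qquad \zeta(t,x)=\sum_{j\ge1}b_j\beta_j(t)e_j(x),
\ee
where the $\beta_j$ are independent standard Brownian motions, the $e_j$ form an orthonormal basis of $L^2(D)$ with $-\Delta e_j=\lm_je_j$ and $e_j|_{\p D}=0$, and the $b_j$ are positive. The conditions on $f$ and $b_j$ are listed in Section~\ref{s:result}. We assume that the equation with $\es=0$ has finitely many equilibria, and we write $\mu^\es$ for the stationary measure of \eqref{spde}. Our purpose is to give a simple proof of the following result of Martirosyan \cite{M17}.

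\begin{mt}
There is a function $\cV:\h\to[0,\infty]$ with compact level sets such that, for every Borel set $\Gamma\subset\h$ with interior $\dot\Gamma$ and closure $\bar\Gamma$,
\be\label{ldp}
-\inf_{\dot\Gamma}\cV\le\liminf_{\es\to0}\es\ln\mu^\es(\Gamma)\le\limsup_{\es\to0}\es\ln\mu^\es(\Gamma)\le-\inf_{\bar\Gamma}\cV .
\ee
Every zero of $\cV$ is a Lyapunov stable equilibrium of the unperturbed equation.
\end{mt}

We first recall some earlier work. For diffusions in finite dimension, the large deviations principle (LDP) for stationary measures is due to Freidlin and Wentzell \cite[Chapter 6]{FW}. For stochastic PDEs with one attracting equilibrium, it was proved by Sowers \cite{S} and Cerrai--R\"ockner \cite{CR} for reaction-diffusion equations, and by Brze\'zniak--Cerrai \cite{BC} for the Navier--Stokes system. Recent general criteria in this setting are given in \cite{BFZ,CSX}. Upper bounds that allow a nontrivial attractor can be found in \cite{M18,LLSW}.

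With several equilibria, one has to find their relative weights. In \cite{M17} this is done by adapting the Freidlin--Wentzell chain on the boundaries of small balls. That proof estimates the transition probabilities of the chain and the exit times from the balls. It then constructs a finitely additive invariant measure for the chain, and returns to $\mu^\es$ by a Khasminskii type formula and the mixing theorem of \cite{M14}. It also needs a preliminary upper bound in terms of the global attractor, and a study of $\mu^\es$ along heteroclinic orbits.

Another strategy is to extract a subsequence along which some LDP holds, and then to identify its rate function. Borkar and Sundaresan \cite{BS} used it for mean field models, with the weights still supplied by the Freidlin--Wentzell theory. The work closest to ours is that of Puhalskii \cite{P}. He found that the weights are determined by balance relations, which are the large deviations limits of the equality of the probability fluxes into and out of a subset of the phase space. His theorem assumes that nearby states can be joined exactly at small cost \cite[Condition 2.4(5)]{P}, and his proof uses the resulting continuity of the quasipotential and the rate function. This is not available for \eqref{spde}: by Baire's theorem, a function with compact level sets on $\h$ is infinite on a dense set.

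\medskip
We follow the strategy of \cite{P}, but derive the balance relations in a different way, by cutting the space of trajectories instead of the phase space. Let $\bP^\es$ be the law of the stationary solution, let $\Lambda$ be a set of trajectories, and let $\Lambda'$ be its preimage under the time shift by $T$. Since $\bP^\es(\Lambda)=\bP^\es(\Lambda')$, we have
\be\label{identity}
\bP^\es(\Lambda\setminus\Lambda')=\bP^\es(\Lambda'\setminus\Lambda).
\ee
Take two disjoint finite sets $A$ and $B$ which together contain all the equilibria, and let $\Lambda$ be the event that the trajectory comes near $A$ before it comes near $B$. A passage from $A$ to $B$ in time $T$ belongs to $\Lambda\setminus\Lambda'$, while every trajectory in $\Lambda'\setminus\Lambda$ makes a passage from $B$ to $A$. By symmetry, the two passages have the same exponential rate. This argument needs only lower semicontinuity. It gives the weights of the equilibria and, when $A$ is a single additional point, the value of the rate function at that point. A second choice of $\Lambda$ locates the zeros.

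This derivation of the balance relations is the main new point, and it replaces all the steps of \cite{M17} listed above. The remaining ingredients are known. That transitions from $A$ to $B$ and from $B$ to $A$ are equally frequent in a stationary regime is familiar, for instance from transition path theory \cite{EV}. That the balance relations have a unique normalised solution, given by the Freidlin--Wentzell formula, is shown in \cite{P}. The exchange of arrows in a tree and the device of an additional point go back to \cite{FW}. The energy functional and the Foia\c{s}--Prodi type feedback control are those of \cite{M14,M17}, and the smoothing argument is that of \cite{H,BV}. We prove all of these in the form in which we use them, and quote only textbook results.

\medskip
Section~\ref{s:main} contains the precise statement and the three properties of the equation that we need. The theorem is deduced from them in Section~\ref{s:proof}. The properties are proved in Section~\ref{s:apriori} and in the appendix.

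\section{Main result and scheme of its proof}\label{s:main}

\subsection{Large deviations: standard facts}
A \emph{rate function} on a Polish space $\cZ$ is a map $I:\cZ\to[0,\infty]$ with compact level sets. It is lower semicontinuous and attains its infimum on every non-empty closed set. Probability measures $\mathfrak m^\es$ on $\cZ$ satisfy the LDP with rate function $I$ if \eqref{ldp} holds with $\mathfrak m^\es$ and $I$ in place of $\mu^\es$ and $\cV$; in this case $\min I=0$. They are \emph{exponentially tight} if for every $M$ there is a compact set $\mathcal K$ with $\limsup_{\es\to0}\es\ln\mathfrak m^\es(\cZ\setminus\mathcal K)\le-M$.

We use the following facts, in which $\es$ runs over a sequence tending to zero and all ambient spaces are Polish.
\begin{itemize}
\item \emph{Compactness.} An exponentially tight sequence has a subsequence that satisfies an LDP \cite[Lemmas 4.1.23 and 1.2.18]{DZ}.
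\item \emph{Products.} If $\mathfrak m_1^\es$ and $\mathfrak m_2^\es$ satisfy the LDP with rate functions $I_1$ and $I_2$, then $\mathfrak m_1^\es\otimes\mathfrak m_2^\es$ satisfies it with rate function $I_1(z_1)+I_2(z_2)$; see \cite{LS} or \cite[Exercises 4.1.10 and 4.2.7]{DZ}.
\item \emph{Contraction.} Let $\mathfrak m^\es$ satisfy the LDP with rate function $I$. Let $\cG$ be a continuous map defined on a Borel set that contains $\{I<\infty\}$ and has full measure for each $\mathfrak m^\es$. Then the images of $\mathfrak m^\es$ satisfy the LDP with rate function $z'\mapsto\inf\{I(z):\cG(z)=z'\}$. Moreover, the rate function of an LDP is unique \cite[Lemmas 4.1.4, 4.1.5 and Theorem 4.2.1]{DZ}.
\end{itemize}

\subsection{Main result}\label{s:result}
We assume that $f\in C^1(\rr)$ and its primitive $F$ satisfy
\begin{gather}
|f'(u)|\le C(1+|u|^\rho),\label{growth}\\
F(u)\ge-\nu u^2-C,\qquad f(u)u-F(u)\ge-\nu u^2-C,\label{dissip}
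\end{gather}
where $0<\rho<2$, $0<\nu\le\lm_1/8$, and $\lm_1$ is the smallest eigenvalue. We also assume that
\be\label{bj}
b_j>0,\qquad\sum_{j\ge1}\lm_jb_j^2<\infty .
\ee
In \cite{M17} it is required that $|f''(u)|\le C(1+|u|^{\rho-1})$ and $\nu\le(\lm_1\wedge\gamma)/8$, which is slightly more. For $0<\es\le1$, let $\mu^\es$ be any stationary measure of \eqref{spde}. Under the hypotheses of \cite{M17} there is exactly one \cite{M14}, but we do not use uniqueness.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(D)$. On $\h$ we use the equivalent norm
$$
|[u,\dot u]|^2=\|\nabla u\|^2+\|\dot u+\al u\|^2,\qquad \al=\min\{\gamma/3,\ \lm_1/(2\gamma)\}.
$$
Let $H_\vartheta$ be the space of $v\in L^2(D)$ for which $|v|_\vartheta^2=\sum b_j^{-2}(v,e_j)^2$ is finite. By \eqref{bj}, it is continuously embedded in $H^1_0(D)$. A \emph{control} is a function $\ph\in L^2(\rr_+;H_\vartheta)$, and its cost is $J(\ph)=\frac12\int_0^\infty|\ph(t)|_\vartheta^2\dd t$. We denote by $S^\ph(t;\uu)$ the solution of
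\be\label{control}
\p_t^2u+\gamma\p_tu-\Delta u+f(u)=h+\ph
\ee
with initial state $\uu$, and put $S(t)\uu=S^0(t;\uu)$. As in \cite{M17}, the quasipotential is
\be\label{V}
V(\uu,\vv)=\lim_{\eta\to0}\ \inf\{J(\ph):\ |S^\ph(T;\uu)-\vv|<\eta\text{ for some }T>0\}.
\ee
Note that $V(\uu,\uu)=0$.

Let $\E$ be the set of equilibria of $S(t)$. \emph{We assume that $\E$ is finite.} Let $\E_s$ be the set of Lyapunov stable equilibria, that is, of those $\fa\in\E$ for which $\sup_{t\ge0}|S(t)\uu-\fa|\to0$ as $\uu\to\fa$. For $\fa\in\E$, let $G(\fa)$ be the set of directed trees on $\E$ with root $\fa$: no arrow leaves $\fa$, exactly one arrow leaves each other point, and the arrows lead from every point to $\fa$. We set
\be\label{W}
W(\fa)=\min_{\mathfrak g\in G(\fa)}\ \sum_{(\uu\to\vv)\in\mathfrak g}V(\uu,\vv).
\ee
These numbers are finite by Proposition~\ref{p:track} below.

\begin{theorem}\label{t:main}
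Under the above hypotheses, the family $(\mu^\es)$ is exponentially tight and satisfies the LDP in $\h$ with the rate function
\be\label{rate}
\cV(\uu)=\min_{\fa\in\E}\,[W(\fa)+V(\fa,\uu)]-\min_{\fa\in\E}W(\fa).
\ee
All zeros of $\cV$ belong to $\E_s$, and every weak limit of $\mu^\es$ as $\es\to0$ is carried by $\E_s$.
\end{theorem}

This contains the Main Theorem and Theorem 1.1 of \cite{M17}. That paper also remarks that the unstable equilibria can be left out of the minima in \eqref{rate}. We recover this in Section~\ref{s:stable}.

\begin{remark*}
Our trees are the graphs of \cite[Chapter 6]{FW}. The paper \cite{M17} refers to the same source for its notation, but displays only the trees that are chains. Branching should be allowed, since the two conventions differ for general weights: for the weights $|i-j|$ on $\{1,2,3\}$, trees give $W=(2,2,2)$ and chains give $(2,3,2)$. The statements of the two theorems of \cite{M17} do not involve this formula.
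\end{remark*}

\subsection{Scheme of the proof}\label{s:scheme}
{\it Three properties of the equation.}
Let $\cX=C(\rr_+;\h)$ and $\cY=\{w\in C(\rr_+;H^1_0(D)):w(0)=0\}$, both with the topology of locally uniform convergence. Let $\cD$ be the set of $(\uu,w)\in\h\times\cY$ for which \eqref{control}, with $\ph=\p_tw$ and initial state $\uu$, has a global solution. We denote this solution by $\cG(\uu,w)\in\cX$.

\begin{lemma}\label{l:cauchy}
The set $\cD$ is Borel and $\cG:\cD\to\cX$ is continuous. For every $\uu\in\h$, we have $(\uu,w)\in\cD$ whenever $\p_tw$ is a control, and $(\uu,\sqrt\es\,\zeta)\in\cD$ almost surely.
\end{lemma}

\begin{proposition}\label{p:tight}
The family $(\mu^\es)$ is exponentially tight in $\h$.
\end{proposition}

\begin{proposition}\label{p:track}
For every $R>0$ there is $C_R$ with the following property. If $|\uu|$, $|\vv|$ and $J(\ph)$ are at most $R$, then there is a control $\psi$ such that
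\be\label{track}
J(\psi)\le C_R|\vv-\uu|^2,\qquad|S^{\ph+\psi}(t;\vv)-S^\ph(t;\uu)|\le e^{-\al t/2}|\vv-\uu|\quad(t\ge0).
\ee
Consequently, $V$ is finite on $\h\times\E$ and lower semicontinuous on $\h\times\h$.
\end{proposition}

These are proved in Sections~\ref{s:cauchy}, \ref{s:tight} and \ref{s:track}, respectively, without any use of Section~\ref{s:proof}.

\medskip
{\it Reduction to a subsequence.}
By Proposition~\ref{p:tight}, every sequence $\es_n\to0$ has a subsequence along which $\mu^\es$ satisfies the LDP with some rate function $I$. It is enough to prove that $I=\cV$ for every such subsequence. Indeed, $\cV$ is then a rate function, and if \eqref{ldp} failed for some $\Gamma$, it would fail along a sequence for which $\es_n\ln\mu^{\es_n}(\Gamma)$ converges in $[-\infty,0]$, and hence along all its subsequences. From now on we fix such a subsequence and its rate function $I$.

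\medskip
{\it The balance relation.}
For non-empty finite sets $A,B\subset\h$ and a function $U$ on $A$, put
$$
\Phi_U(A,B)=\min_{\fa\in A,\ \fb\in B}\,[U(\fa)+V(\fa,\fb)].
$$
The key step is the following.

\begin{proposition}\label{p:balance}
Let $A,B\subset\h$ be disjoint non-empty finite sets with $\E\subset A\cup B$. Then $\Phi_I(A,B)=\Phi_I(B,A)$.
\end{proposition}

The equality $I=\cV$ follows from it by an argument on a finite graph.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Stationary trajectories}
By Schilder's theorem, the laws of $\sqrt\es\,\zeta$ satisfy the LDP in $\cY$, with rate function equal to $J(\p_tw)$ if $\p_tw$ is a control and to $\infty$ otherwise. (See \cite[Chapter 12]{DPZ} for bounded time intervals, and \cite[Theorem 4.6.1]{DZ} for the passage to $\rr_+$.) Let $\bP^\es$ be the law of $\cG(\uu,\sqrt\es\,\zeta)$, where $\uu$ has law $\mu^\es$ and is independent of $\zeta$. By Lemma~\ref{l:cauchy} and the product and contraction rules, $\bP^\es$ satisfies the LDP in $\cX$ along our subsequence. The rate function is
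$$
\cI(\xi)=I(\xi(0))+J(\ph)\qquad\text{if }\xi=S^\ph(\cdot\,;\xi(0))\text{ for a control }\ph,
$$
and $\cI(\xi)=\infty$ otherwise. Here $\ph$ is determined by $\xi$ through \eqref{control}.

The shifts $\theta_s\xi=\xi(s+\cdot)$, $s\ge0$, are continuous and preserve $\bP^\es$. Contraction and uniqueness of the rate function give $\cI(\theta_s\xi)\le\cI(\xi)$. Hence
\be\label{piece}
I(\xi(s))+V(\xi(s),\xi(t))\le\cI(\theta_s\xi)\le\cI(\xi)\qquad\text{for }0\le s\le t.
\ee
In particular $I(S^\ph(s;\uu))\le I(\uu)+J(\ph)$. Since $I$ is lower semicontinuous, it follows that
\be\label{sub}
I(\vv)\le I(\uu)+V(\uu,\vv)\qquad\text{for all }\uu,\vv\in\h.
\ee

The next lemma is the large deviations form of \eqref{identity}.

\begin{lemma}\label{l:exchange}
Let $\Lambda\subset\cX$ be a Borel set, let $T>0$, and let $\Lambda'=\theta_T^{-1}\Lambda$. If $\xi_0$ is an interior point of $\Lambda\setminus\Lambda'$ and $\cI(\xi_0)<\infty$, then the closure of $\Lambda'\setminus\Lambda$ contains a path $\xi$ with $\cI(\xi)\le\cI(\xi_0)$.
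\end{lemma}

\begin{proof}
Apply the lower bound of the LDP to the left side of \eqref{identity} and the upper bound to the right side. This shows that the infimum of $\cI$ over the closure of $\Lambda'\setminus\Lambda$ is at most $\cI(\xi_0)$. The infimum is attained because $\cI$ is a rate function.
\end{proof}

We also need a version of LaSalle's invariance principle. The function
$$
\cL([u,\dot u])=\tfrac12\|\nabla u\|^2+\tfrac12\|\dot u\|^2+\int_D(F(u)-hu)\dd x
$$
is continuous on $\h$, and its derivative along $S(t)$ is $-\gamma\|\dot u\|^2$. Thus it does not increase along $S(t)$, and
\be\label{lyap}
\cL(S(1)\uu)<\cL(\uu)\qquad\text{for }\uu\notin\E.
\ee

\begin{lemma}\label{l:lasalle}
If $\cI(\xi)<\infty$, then $\xi(t_k)$ converges to a point of $\E$ for some sequence $t_k\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{piece}, the path stays in the compact set $\{I\le\cI(\xi)\}$. So the set $\Omega$ of its limit points as $t\to\infty$ is non-empty and compact. Let $\ph$ be the control of $\xi$, and suppose that $\xi(t_k)\to\uu$ with $t_k\to\infty$. Since $J(\ph(t_k+\cdot))\to0$, the primitives of $\ph(t_k+\cdot)$ tend to zero in $\cY$, and Lemma~\ref{l:cauchy} gives $\xi(t_k+1)\to S(1)\uu$. Thus $S(1)\Omega\subset\Omega$. By \eqref{lyap}, a minimum point of $\cL$ on $\Omega$ belongs to $\E$.
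\end{proof}

In particular $\E$ is not empty, because $\min\cI=0$.

\subsection{Proof of Proposition \ref{p:balance}}
Let $\fa\in A$ and $\fb\in B$ be such that $M=I(\fa)+V(\fa,\fb)$ is finite. By symmetry, it suffices to show that $\Phi_I(B,A)\le M$.

Let $r>0$ be so small that the closed $r$-neighbourhoods $A_r$ and $B_r$ of $A$ and $B$ are disjoint. Let $\Lambda$ be the set of paths that visit $A_r\cup B_r$ and whose first visit is in $A_r$. This set is Borel, since the hitting time of a closed set is lower semicontinuous on $\cX$.

By \eqref{V}, there are a path $\xi_0=S^\ph(\cdot\,;\fa)$ and a time $T>0$ such that
$$
\cI(\xi_0)\le M+r,\qquad|\xi_0(T)-\fb|<r.
$$
Put $\Lambda'=\theta_T^{-1}\Lambda$. Every path close to $\xi_0$ is in $A_r$ at time $0$ and in $B_r$ at time $T$, so it belongs to $\Lambda\setminus\Lambda'$. By Lemma~\ref{l:exchange}, there are paths $\xi_k\in\Lambda'\setminus\Lambda$, $k\ge1$, converging to a path $\xi$ with $\cI(\xi)\le M+r$.

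Since $\xi_k\in\Lambda'$, there is a first time $t_k\ge T$ at which $\xi_k$ is in $A_r\cup B_r$, and $\xi_k(t_k)\in A_r$. Since $\xi_k\notin\Lambda$, there is $s_k\le t_k$ with $\xi_k(s_k)\in B_r$. These times are bounded. Indeed, Lemma~\ref{l:lasalle} gives $t_*\ge T$ with $\operatorname{dist}(\xi(t_*),\E)<r$. As $\E\subset A\cup B$, we get $\xi_k(t_*)\in A_r\cup B_r$, and hence $t_k\le t_*$, for all large $k$.

Passing to a subsequence, we may assume that $s_k\to s$ and $t_k\to t\ge s$. Then $\fb_r=\xi(s)$ belongs to $B_r$ and $\fa_r=\xi(t)$ belongs to $A_r$. By \eqref{piece},
$$
I(\fb_r)+V(\fb_r,\fa_r)\le M+r.
$$
Along some sequence $r\to0$, the pairs $(\fb_r,\fa_r)$ converge to a point of the finite set $B\times A$. Since $I$ and $V$ are lower semicontinuous, we obtain $\Phi_I(B,A)\le M$. \qed

\subsection{Identification of the rate function}
{\it Step 1: Reduction to the equilibria.} We claim that
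\be\label{rep}
I(\uu)=\min_{\fa\in\E}\,[I(\fa)+V(\fa,\uu)]\qquad\text{for all }\uu\in\h.
\ee
If $\uu\in\E$ or $I(\uu)=\infty$, this follows from \eqref{sub}. Otherwise, Lemma~\ref{l:lasalle} applies to $\xi=S(\cdot)\uu$ and shows that $V(\uu,\fa)=0$ for some $\fa\in\E$. Hence, by Proposition~\ref{p:balance},
$$
I(\uu)=\Phi_I(\{\uu\},\E)=\Phi_I(\E,\{\uu\}),
$$
which is \eqref{rep}. As $\min I=0$, relation \eqref{rep} implies that $\min_\E I=0$. As $V$ is finite on $\E\times\E$, it also implies that $I$ is finite on $\E$.

\medskip
{\it Step 2: $W$ satisfies the balance relations.} Let $\E=A\cup B$ be a partition into two non-empty sets. Take $\fa\in A$, $\fb\in B$, and a tree in $G(\fa)$ at which the minimum \eqref{W} is attained. The route from $\fb$ to $\fa$ in this tree contains an arrow $\fb'\to\fa'$ with $\fb'\in B$ and $\fa'\in A$. Delete this arrow and add the arrow $\fa\to\fb$. The new graph belongs to $G(\fb')$: the remaining old arrows lead from every point to $\fb'$ or to $\fa$, and from $\fa$ one goes to $\fb$ and then to $\fb'$. Therefore
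$$
W(\fb')+V(\fb',\fa')\le W(\fa)+V(\fa,\fb).
$$
Thus $\Phi_W(B,A)\le\Phi_W(A,B)$, and equality holds by symmetry.

\medskip
{\it Step 3: Comparison.} Let $c$ be the minimum of $I-W$ on $\E$, let $A\subset\E$ be the set where it is attained, and let $B=\E\setminus A$. If $B$ were non-empty, we would have
$$
\Phi_I(A,B)=\Phi_W(A,B)+c=\Phi_W(B,A)+c<\Phi_I(B,A),
$$
contrary to Proposition~\ref{p:balance}. So $I=W+c$ on $\E$, and $c=-\min_\E W$ because $\min_\E I=0$. Substituting this into \eqref{rep}, we get $I=\cV$. The LDP is proved.

\subsection{Zeros of the rate function}\label{s:zeros}
{\it Step 1: $I$ is positive outside $\E$.} Suppose that $I(\uu)=0$ and $\uu\notin\E$. By \eqref{lyap}, there is a number $c$ outside the finite set $\cL(\E)$ such that $\cL(S(1)\uu)<c<\cL(\uu)$. Apply Lemma~\ref{l:exchange} with
$$
\Lambda=\{\xi:\cL(\xi(0))>c\},\qquad T=1,\qquad\xi_0=S(\cdot)\uu.
$$
We obtain a path $\xi$ with $\cI(\xi)=0$ and $\cL(\xi(0))\le c\le\cL(\xi(1))$. Its control is zero, so $\xi(1)=S(1)\xi(0)$. By \eqref{lyap}, $\xi(0)$ is an equilibrium, and then $\cL(\xi(0))=c$. This contradicts the choice of $c$.

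\medskip
{\it Step 2: $I$ is positive on $\E\setminus\E_s$.} Let $\fa\in\E\setminus\E_s$. For every sufficiently small $r>0$, there are $\uu_k\to\fa$ and $t_k>0$ with $|S(t_k)\uu_k-\fa|=r$. We choose $r$ so that no equilibrium lies at distance $r$ from $\fa$. Proposition~\ref{p:track}, with $\ph=0$, gives controls $\psi_k$ such that
$$
J(\psi_k)\to0,\qquad|S^{\psi_k}(t_k;\fa)-S(t_k)\uu_k|\to0.
$$
By \eqref{sub}, the points $S^{\psi_k}(t_k;\fa)$ eventually lie in the compact set $\{I\le I(\fa)+1\}$. Let $\vv$ be one of their limit points. Then $V(\fa,\vv)=0$, and $\vv\notin\E$ because $|\vv-\fa|=r$. By \eqref{sub} and Step 1, $I(\fa)\ge I(\vv)>0$.

\medskip
Thus all zeros of $\cV=I$ lie in $\E_s$. The infimum of $\cV$ over a closed set disjoint from $\E_s$ is therefore positive, and the $\mu^\es$-measure of such a set tends to zero by \eqref{ldp}. By the portmanteau theorem, a weak limit of $\mu^\es$ gives no mass to the open set $\{\operatorname{dist}(\cdot,\E_s)>\eta\}$, for any $\eta>0$. This completes the proof of Theorem~\ref{t:main}. \qed

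\section{A priori bounds}\label{s:apriori}
In this section, $C$ and $K$ denote constants that do not depend on $\es\in(0,1]$, on time, or on the solution.

\subsection{Energy estimates}\label{s:energy}
Let $\uu=[u,\dot u]$ solve the linear equation $\p_t^2u+\gamma\p_tu-\Delta u=g$, where $g\in L^1_{\rm loc}(\rr_+;L^2(D))$, and put $p=\dot u+\al u$. Then\footnote{This identity and its It\^o version are obtained by writing them for each Fourier mode and summing. The term $\int F(u)\dd x$ used below is continuously differentiable in time, with derivative $(f(u),\dot u)$, whenever $[u,\dot u]$ is continuous in $\h$.}
\begin{align}
\ddt|\uu|^2&=-2\al\|\nabla u\|^2-2(\gamma-\al)\|p\|^2+2\al(\gamma-\al)(u,p)+2(g,p)\notag\\
&\le-\tfrac32\al|\uu|^2+2(g,p).\label{linear}
\end{align}
Here we used $2\al(u,p)\le\|p\|^2+\al^2\lm_1^{-1}\|\nabla u\|^2$ and the definition of $\al$. In particular, the semigroup $\Sigma(t)$ of the equation with $g=0$ has norm at most $e^{-\al t/2}$.

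By \eqref{dissip}, we can choose a constant $C_0$ so that
$$
\cE(\uu):=|\uu|^2+2\int_DF(u)\dd x+C_0\ge\tfrac12(1+|\uu|^2),
$$
and we have $(f(u),u)\ge\int_DF(u)\dd x-\frac18|\uu|^2-C$. By \eqref{growth}, $\cE$ is bounded on bounded sets. For a solution of \eqref{control}, inequality \eqref{linear} with $g=h+\ph-f(u)$ gives
\be\label{energy}
\ddt\cE\le-\tfrac32\al|\uu|^2-2\al(f(u),u)+2(h+\ph,p)\le-\al\cE+C(1+\|\ph\|^2).
\ee
Hence, on the whole interval of existence,
\be\label{bounded}
\cE(S^\ph(t;\uu))\le\cE(\uu)+C(1+J(\ph)).
\ee

Now let $\uu(t)$ solve \eqref{spde} with a deterministic initial state. The same computation and It\^o's formula give
$$
\mathrm d\cE\le(-\al\cE+C)\dd t+2\sqrt\es\,(p,\mathrm d\zeta),
$$
and the last term has quadratic variation at most $C\es\,\cE\dd t$. Put $m=2/\es$. By It\^o's formula again, the drift of $\cE^m$ is at most
$$
m\cE^{m-1}(-\al\cE+C+Cm\es)\le\al m\cE^{m-1}(K-\cE)\le\al(K^m-\cE^m),
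$$
where the last step is the convexity of $x\mapsto x^m$. So $e^{\al t}(\cE^m-K^m)$, stopped at the first time $\tau_n$ when $\cE\ge n$, is a supermartingale. Therefore
$$
\e\bigl[e^{\al(t\wedge\tau_n)}\cE^m(\uu(t\wedge\tau_n))\bigr]\le\cE^m(\uu(0))+e^{\al t}K^m .
$$
Letting $n\to\infty$, we see that almost surely the solution does not blow up, and that
$$
\e\,\cE^m(\uu(t))\le e^{-\al t}\cE^m(\uu(0))+K^m.
$$
Since $\mu^\es$ is stationary, this implies
$$
\int_\h(\cE^m\wedge n)\dd\mu^\es\le\int_\h\bigl((e^{-\al t}\cE^m+K^m)\wedge n\bigr)\dd\mu^\es .
$$
We let $t\to\infty$ and then $n\to\infty$, and obtain
\be\label{moment}
\int_\h\cE^{2/\es}\dd\mu^\es\le K^{2/\es}.
\ee

\subsection{Proof of Proposition \ref{p:tight}}\label{s:tight}
Let $\sigma=(2-\rho)/4\in(0,1/2)$. Put $\|v\|_\sigma=\|(-\Delta)^{\sigma/2}v\|$ and $|\uu|_\sigma=|(-\Delta)^{\sigma/2}\uu|$, where the Dirichlet Laplacian acts on both components. The sets $\{|\uu|_\sigma\le R\}$ are compact in $\h$. Since $\Sigma(t)$ commutes with the Laplacian, $|\Sigma(t)[0,v]|_\sigma\le e^{-\al t/2}\|v\|_\sigma$.

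Let $q=6/(3+\rho)$. As $\sigma<1-\rho/2$, the space $W^{1,q}(D)$ is embedded in $H^\sigma(D)$. As $\sigma<1/2$, the norm of $H^\sigma(D)$ is equivalent to $\|\cdot\|_\sigma$, with no boundary condition \cite[Chapter 1, Section 11]{LM}. By H\"older's inequality, \eqref{growth} and the embedding $H^1_0\subset L^6$,
\be\label{smooth}
\|f(u)\|_\sigma\le C\bigl(\|f(u)\|+\|f'(u)\|_{L^{6/\rho}}\|\nabla u\|\bigr)\le C(1+\|\nabla u\|)^3\le C\cE(\uu)^2.
\ee

Let $\uu(t)$ be the solution of \eqref{spde} with initial law $\mu^\es$. By Duhamel's formula,
$$
\yy(t):=\uu(t)-\Sigma(t)\uu(0)=\int_0^t\Sigma(t-s)[0,h-f(u(s))]\dd s+\sqrt\es\,\zz(t),
$$
where $\zz(t)=\int_0^t\Sigma(t-s)[0,\mathrm d\zeta(s)]$. We estimate the random variable $|\yy(t)|_\sigma$ in $L^{1/\es}$. By Minkowski's inequality, \eqref{smooth} and \eqref{moment}, the first term contributes at most
$$
\int_0^te^{-\al(t-s)/2}\bigl(\|h\|_\sigma+CK^2\bigr)\dd s\le C.
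$$
The vector $\zz(t)$ is centred Gaussian, and $\e|\zz(t)|_\sigma^2\le\al^{-1}\sum\lm_j^\sigma b_j^2<\infty$. So the $L^k$ norm of $|\zz(t)|_\sigma$ is at most $C\sqrt k$ for every $k\ge1$. With $k=1/\es$, the second term also contributes at most $C$. Chebyshev's inequality now gives
$$
\mathbb P(|\yy(t)|_\sigma>R)\le(C/R)^{1/\es}.
$$
Since $\Sigma(t)\uu(0)\to0$ almost surely, the law of $\yy(t)$ converges weakly in $\h$ to $\mu^\es$ as $t\to\infty$. The set $\{|\uu|_\sigma>R\}$ is open, and therefore
$$
\es\ln\mu^\es(|\uu|_\sigma>R)\le\ln(C/R)\qquad\text{for all }R>0\text{ and }0<\es\le1 .
$$
This proves exponential tightness. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{l:cauchy}}\label{s:cauchy}
In terms of $\yy=[u,\dot u-w]$, equation \eqref{control} with $\ph=\p_tw$ and initial state $\uu$ reads
$$
\yy(t)=\Sigma(t)\uu+\int_0^t\Sigma(t-s)\bigl[w(s),\,h-f(u(s))-\gamma w(s)\bigr]\dd s.
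$$
By \eqref{growth} and the embedding $H^1_0\subset L^6$, the map $f:H^1_0\to L^2$ is Lipschitz on bounded sets. Picard iteration gives a unique maximal solution, which is global unless its norm blows up. By Gronwall's lemma, the set $\cD_T$ of pairs $(\uu,w)$ whose solution exists on $[0,T]$ is open, and the solution map is continuous from $\cD_T$ to $C([0,T];\h)$. Hence $\cD=\bigcap_{T\in\mathbb N}\cD_T$ is Borel and $\cG$ is continuous on it. Blow-up was excluded in Section~\ref{s:energy}, both for controls and, almost surely, for $w=\sqrt\es\,\zeta$. \qed

\subsection{Proof of Proposition \ref{p:track}}\label{s:track}
{\it Step 1: High modes.} Let $P_N$ be the orthogonal projection in $L^2(D)$ onto the span of $e_1,\dots,e_N$. We claim that for every $R'$ there is $N$ such that
\be\label{high}
\|(1-P_N)(f(v)-f(u))\|\le\tfrac\al4\|\nabla(v-u)\|\qquad\text{if }\|\nabla u\|,\|\nabla v\|\le R'.
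\ee
Put $\kappa=2\rho+2<6$. By \eqref{growth}, the map $(z,y)\mapsto f'(z)y$ is continuous from $L^\kappa\times L^\kappa$ to $L^2$. Since the embedding $H^1_0\subset L^\kappa$ is compact, the set
$$
\{f'(z)y:\ \|\nabla z\|\le R',\ \|\nabla y\|\le1\}
$$
is relatively compact in $L^2$. So $1-P_N$ tends to zero uniformly on it. It remains to write $f(v)-f(u)=\int_0^1f'(u+s(v-u))(v-u)\dd s$.

\medskip
{\it Step 2: The control.} Let $\uu(t)=S^\ph(t;\uu)$. By \eqref{bounded}, $|\uu(t)|\le R_1$ for all $t\ge0$, where $R_1$ depends only on $R$. Take $R'=R_1+2R+1$ and the corresponding $N$. Let $\vv(t)=[v,\dot v]$ be the maximal solution, with initial state $\vv$, of
$$
\p_t^2v+\gamma\p_tv-\Delta v+f(v)=h+\ph+\psi,\qquad\psi=P_N(f(v)-f(u)).
$$
The difference $v-u$ solves the linear equation with $g=-(1-P_N)(f(v)-f(u))$. As long as $|\vv(t)|\le R'$, inequalities \eqref{linear} and \eqref{high} give
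$$
\ddt|\vv(t)-\uu(t)|^2\le-\al|\vv(t)-\uu(t)|^2,
$$
and hence $|\vv(t)|\le R_1+2R$. Thus $|\vv(t)|$ never reaches $R'$, the solution is global, and the second inequality in \eqref{track} holds. The first follows by integrating
$$
|\psi(t)|_\vartheta^2\le\max_{j\le N}b_j^{-2}\,\|f(v(t))-f(u(t))\|^2\le C'_R\,e^{-\al t}|\vv-\uu|^2 .
$$

\medskip
{\it Step 3: Properties of $V$.} Taking $\uu\in\E$ and $\ph=0$ in \eqref{track}, we see that $V(\vv,\uu)<\infty$ for every $\vv\in\h$.

To prove lower semicontinuity, let $\fa_k\to\fa$ and $\fb_k\to\fb$ in $\h$, with $V(\fa_k,\fb_k)\le M<\infty$. Choose $\ph_k$ and $T_k$ such that $J(\ph_k)\le M+1/k$ and $|S^{\ph_k}(T_k;\fa_k)-\fb_k|<1/k$. By \eqref{track}, there are controls $\psi_k$ with $J(\psi_k)\to0$ and $S^{\ph_k+\psi_k}(T_k;\fa)\to\fb$. Since $\sqrt J$ is a norm, $\limsup J(\ph_k+\psi_k)\le M$. Therefore $V(\fa,\fb)\le M$. \qed

\subsection{Omitting the unstable equilibria}\label{s:stable}
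This complement is not needed for Theorem~\ref{t:main}. We show that
\be\label{stable}
\cV(\uu)=\min_{\fa\in\E_s}\,[\cV(\fa)+V(\fa,\uu)]\qquad\text{for all }\uu\in\h.
\ee
Thus both minima in \eqref{rate} can be taken over $\E_s$, and $\cV=V(\fa,\cdot)$ if $\fa$ is the only stable equilibrium.

First, $V$ satisfies the triangle inequality: after arriving near the intermediate point, one follows the second trajectory by means of \eqref{track}. Next, let $\fb\in\E$. The set $Z=\{V(\fb,\cdot)=0\}$ is non-empty and closed, it is compact by \eqref{sub}, and $S(1)Z\subset Z$. By \eqref{lyap}, every minimum point $\fa$ of $\cL$ on $Z$ is an equilibrium. If $\fa$ were unstable, Step 2 of Section~\ref{s:zeros} would give a point $\vv\in Z\setminus\E$ that is a limit of points $S(t_k)\uu_k$ with $\uu_k\to\fa$. Then $\cL(\vv)\le\cL(\fa)$, so $\vv$ would be a minimum point outside $\E$. Hence $V(\fb,\fa)=0$ for some $\fa\in\E_s$.

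Let $A$ be the set of equilibria at which \eqref{stable} holds. It contains $\E_s$ by \eqref{sub}. If $B=\E\setminus A$ is non-empty, the previous paragraph gives $\Phi_\cV(B,A)=\min_B\cV$. By Proposition~\ref{p:balance}, there are then $\fa\in A$ and $\fb\in B$ with $\cV(\fa)+V(\fa,\fb)\le\cV(\fb)$. The triangle inequality and \eqref{sub} imply that $\fb\in A$, a contradiction. So \eqref{stable} holds on $\E$. It extends to $\h$ by \eqref{rep} and the triangle inequality.

\end{document}
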